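\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Limit shapes in periodic media]{Limit shapes of Alt--Caffarelli local minimizers in periodic media: characterization and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large scale shapes of local minimizers of the Alt--Caffarelli energy with a periodic coefficient, in every dimension. Every star-shaped subsequential limit of solutions is shown to be a limit of local minimizers along the whole family of periods, with an algebraic rate. For convex shapes we turn Feldman's sufficient condition into a necessary and sufficient one. In arbitrary geometry we obtain rates for smooth strictly pinned shapes and for the two extremal solutions. The main tool transfers a subsolution or supersolution from one period to any other. It rests on a rescaling theorem for finite patterns in the integer lattice.
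\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$ and let $Q$ be positive, Lipschitz and $\Z^d$-periodic. We study the problem
\begin{equation}\label{e.fb}
\begin{cases}
\Delta u=0&\text{in }\{u>0\},\\
|\nabla u|=Q(x/\ep)&\text{on }\partial\{u>0\},
\end{cases}
\end{equation}
whose solutions are formally the critical points of
\[
E_\ep(u)=\int|\nabla u|^2+Q(x/\ep)^2\mathbf 1_{\{u>0\}}\,dx.
\]
We call $\ep$ the \emph{scale}. The medium pins the free boundary, so there can be many local minimizers. The question is which shapes they take as $\ep\to0$.

Throughout, $K$ is the closure of a nonempty bounded open set with Lipschitz boundary. A \emph{solution of height $t$} is a function $u\in C_c(\R^d)$ which equals $t>0$ on $K$ and solves \eqref{e.fb} outside $K$ in the viscosity sense. For a bounded Lipschitz open set $\Omega\supset K$, let $u_\Omega$ be the continuous function which is $1$ on $K$, harmonic in $\Omega\setminus K$ and $0$ outside $\Omega$.

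The slopes of plane-like solutions with normal $e$ form the pinning interval $[Q_*(e),Q^*(e)]$. Feldman \cite{F} introduced a subinterval $[Q_{*,cont}(e),Q^*_{cont}(e)]$, on which the free boundary can also be bent; see Section~\ref{s.cont}. His main theorem \cite[Theorem 1.4]{F} concerns convex $K$ and $\Omega$. It says that $u_\Omega$ is a limit of local minimizers if, in a viscosity sense and with $n$ the inner normal,
\begin{equation}\label{e.aug}
Q_{*,cont}(n)\le|\nabla u_\Omega|\le Q^*(n)\quad\text{on }\partial\Omega.
\end{equation}
The theorem gives no rate. The necessity of \eqref{e.aug} and the non-convex case are left open there.

Our first result needs no convexity and no condition on the slope. It recovers every star-shaped shape that can occur at all. To measure the distance from a function $w\ge0$ to the shape $\Omega$, put
\[
\varrho(w)=\inf\{\sigma>0:\ \ee^{-\sigma}\Omega\subset\{w>0\}\subset\ee^{\sigma}\Omega,\ \ \ee^{-\sigma}\le w\le\ee^\sigma\text{ on }K\}.
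\]

\begin{theorem}\label{t.main}
There is $\gamma=\gamma(d)>0$ with the following property. Let $K$ and $\Omega$ be star-shaped with respect to every point of a ball centered at $0$. Then the following are equivalent.
\begin{enumerate}
\item $u_\Omega$ is a uniform limit of solutions of height $1$ along some sequence of scales $\ep_j\to0$.
\item Along some sequence of scales tending to $0$ there are $w_j\in C_c(\R^d)$, subsolutions outside $K$, with $\varrho(w_j)\to0$. The same holds for supersolutions, along a possibly different sequence.
\item For every small $\ep$ there is a solution $u^\ep$ of height $1$ which is a local minimizer of $E_\ep$ and satisfies, with $C$ independent of $\ep$,
\[
\|u^\ep-u_\Omega\|_\infty+d_H(\partial\{u^\ep>0\},\partial\Omega)\le C\ep^\gamma.
\]
\end{enumerate}
\end{theorem}

We call such an $\Omega$ a \emph{limit shape}. The convex limit shapes can be described explicitly. For convex $\Omega$ and $e\in S^{d-1}$ set
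\[
h_e=\inf_{x\in\Omega}x\cdot e,\qquad M_e(a)=\max_{x\cdot e\le h_e+a}u_\Omega,\qquad s_\Omega(e)=\lim_{a\downarrow0}\frac{M_e(a)}a.
\]
The limit exists because, by the maximum principle, $M_e(a)/a$ is nondecreasing for small $a$. It measures the largest slope on the face of $\Omega$ with normal $e$.

\begin{theorem}\label{t.convex}
Let $K$ and $\Omega$ be convex, with $0$ in the interior of $K$. Then $\Omega$ is a limit shape if and only if
\[
Q_{*,cont}(e)\le s_\Omega(e)\le Q^*(e)\quad\text{for all }e\in S^{d-1}.
\]
\end{theorem}

This is \eqref{e.aug} with the lower bound read in the weak sense of \cite{FS,FP}. In that reading Feldman's condition is therefore necessary, and his theorem holds with the rate $\ep^\gamma$.

The next two results allow arbitrary geometry.

\begin{theorem}\label{t.smooth}
Suppose that $\partial\Omega$ is $C^2$ and that $Q_{*,cont}(n)<|\nabla u_\Omega|<Q^*_{cont}(n)$ on $\partial\Omega$. Then statement \textup{(iii)} of Theorem~\ref{t.main} holds with $\gamma=1$.
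\end{theorem}

Let $u^-_\ep(t)$ and $u^+_\ep(t)$ be the pointwise infimum and supremum of all solutions of height $t$ at scale $\ep$.

\begin{theorem}\label{t.extremal}
For every $K$ there are $\gamma'>0$ and families $u_0^\pm(t)\in C_c(\R^d)$, nondecreasing in $t$, such that for $t$ in a compact subset of $(0,\infty)$ and small $\ep$,
\[
u_0^\pm(t-C\ep^{\gamma'})\le u^\pm_\ep(t)\le u_0^\pm(t+C\ep^{\gamma'}).
\]
For each sign, some locally minimizing solution of height $t$ obeys the same bounds. If $K$ is star-shaped about $0$, then $t\mapsto u_0^\pm(t)$ is locally H\"older continuous in the supremum norm, so the convergence is uniform with an algebraic rate.
\end{theorem}

The algebraic rates come from a local statement which compares two scales directly. Write
\[
S_au(x)=\max_{\overline B_a(x)}u,\qquad I_au(x)=\min_{\overline B_a(x)}u,\qquad G_a=\{x\in G:\dist(x,\partial G)>a\}.
\]

\begin{theorem}\label{t.scale}
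There is $\gamma=\gamma(d)\in(0,1)$ with the following property. Let $G\subset B_M$ be open, let $0\le u\le M$, let $\ep,\ep'\le\ep_0(d,Q,M)$, and put $\delta=\max\{\ep,\ep'\}^\gamma$.
\begin{enumerate}
\item If $u$ is a subsolution in $G$ at scale $\ep$, there is a subsolution $u'$ in $G_\delta$ at scale $\ep'$ with $u\le u'\le(1+\delta)S_\delta u$.
\item If $u$ is a supersolution in $G$ at scale $\ep$, there is a supersolution $u'$ in $G_\delta$ at scale $\ep'$ with $(1-\delta)I_\delta u\le u'\le u$.
\end{enumerate}
\end{theorem}

The proof uses no cell problem and no effective equation. We encode $u$ near its free boundary as a labelled subset of $\Z^d$. In Section~\ref{s.lattice} we show that any such set can be dilated so that each new local pattern contains an old one. In Section~\ref{s.scale} we place bent pieces of $u$ along the dilated set and glue them.

Some questions remain open. Our exponent $\gamma$ is very small and we do not claim that it is optimal. We do not remove star-shapedness from Theorem~\ref{t.main}. We also do not address the conjecture of \cite{F} that $Q_{*,cont}(e)=\limsup_{e'\to e}Q_*(e')$.

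\subsection{Literature and motivation}
In the plane, \eqref{e.fb} models the contact line of a drop on a patterned surface. Caffarelli and Lee \cite{CL} and Kim \cite{Kim} showed that the slopes of limits are constrained by the pinning interval. Its endpoints can be discontinuous in the normal direction, which produces facets and obstructs the usual comparison arguments. Feldman and Smart \cite{FS} proved a comparison principle for convex shapes, and Feldman and Po\v z\'ar \cite{FP} gave a simpler proof. That principle is the source of the convexity assumption in \cite{F}, the work closest to ours. More recently, Feldman and Kim \cite{FK} expanded the pinning interval for dilute defects, and Abedin, Feldman and Stinson \cite{AFS} studied the variational structure of extremal solutions. Quantitative results for energy minimizers, whose limit does not see the pinning, are in \cite{F2}.

We borrow several tools. Convolutions with a variable radius are due to Caffarelli \cite{C}, and they are used in \cite{F} to sew plane-like solutions together. Trapping a local minimizer between barriers also follows \cite{F}. Splitting a play into cycles is standard for multidimensional energy games, and Jurdzi\'nski, Lazi\'c and Schmitz \cite{JLS} obtained polynomial bounds in fixed dimension in this way. Our strategy combines such a splitting with Ekeland's principle \cite{Ek} and with an exponential potential of the kind used in balancing games \cite{Sp}.

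\section{Background}

\subsection{Notation and viscosity solutions}
Constants $C,c$ may change from line to line. They depend on $d$, $Q$ and any fixed geometric data, but never on the scale.

Let $q>0$ be continuous. A continuous $u\ge0$ is a \emph{$q$-subsolution} if, whenever a smooth $\psi$ touches $u$ from above in $\supp u$ at $x$, either $\Delta\psi(x)\ge0$, or $u(x)=0$ and $|\nabla\psi(x)|\ge q(x)$. It is a \emph{$q$-supersolution} if, whenever $\psi$ touches $u$ from below at $x$, either $\Delta\psi(x)\le0$, or $u(x)=0$ and $|\nabla\psi(x)|\le q(x)$. At scale $\ep$ we take $q=Q(\cdot/\ep)$.

Subsolutions are subharmonic, and are preserved by finite maxima and increasing uniform limits. Supersolutions are superharmonic where positive, and are preserved by finite minima and uniform limits. For the limits see \cite[Lemma 2.5]{AFS}. The dilation $\lambda u(\cdot/\lambda)$ changes the scale from $\ep$ to $\lambda\ep$.

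\subsection{Linear growth at the free boundary}
Let $H_\rho(t)=\int_\rho^t(\rho/\tau)^{d-1}d\tau$, so that $H_\rho(|x|)$ is harmonic for $x\ne0$. We have $H_\rho(t)\le t-\rho$. For $\rho/4\le t\le4\rho$, the ratio $H_\rho(t)/(t-\rho)$ is at least $c$ and equals $1+O(|t-\rho|/\rho)$.

\begin{lemma}\label{l.radial}
Let $0<a\le3\rho/4$.
\begin{enumerate}
\item Let $u$ be a $q$-subsolution near $\overline B_{\rho+a}(x)$. Suppose that a point $y_0$ of $\supp u$ nearest to $x$ is at distance $\rho$, and put $\beta=S_{\rho+a}u(x)/H_\rho(\rho+a)$. Then $u(y)\le\beta H_\rho(|y-x|)$ for $\rho\le|y-x|\le\rho+a$, and $\beta\ge q(y_0)$.
\item Let $u$ be a $q$-supersolution near $\overline B_\rho(x)$. Suppose that a zero $y_0$ nearest to $x$ is at distance $\rho$, and put $\beta=I_{\rho-a}u(x)/|H_\rho(\rho-a)|$. Then $u(y)\ge-\beta H_\rho(|y-x|)$ for $\rho-a\le|y-x|\le\rho$, and $\beta\le q(y_0)$.
\end{enumerate}
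\end{lemma}

\begin{proof}
In both cases $\beta>0$, and the maximum principle compares $u$ with the stated harmonic function $\psi$. Test at $y_0$ with $(1+\kappa)\psi-\psi^2$ in (i) and with $(1-\kappa)\psi+\psi^2$ in (ii), and let $\kappa\downarrow0$.
\end{proof}

\begin{lemma}\label{l.apriori}
A solution $u$ of height $t$ satisfies $u\le t$, is a supersolution in $\R^d$, and is supported within $C(d,Q)t$ of the convex hull of $K$. For $t$ in a compact subset of $(0,\infty)$ we have, uniformly in $\ep$,
\[
\dist(K,\{u=0\})\ge c,\qquad u\le C\dist(\cdot,\{u=0\}),\qquad\|u\|_{C^\beta(\R^d)}\le C,
\]
for some $\beta=\beta(K)\in(0,1)$. Moreover $u$ is uniformly Lipschitz away from $K$.
\end{lemma}

\begin{proof}
The maximum of $u$ is attained on $K$, which gives the first two claims. Suppose that the point of $\supp u$ farthest from the convex hull is at distance $D>0$. There is an exterior ball of radius $D/4$ there, so Lemma~\ref{l.radial}(i) gives $t\ge cD$.

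Let $\rho=\dist(x,\{u=0\})$. By Lemma~\ref{l.radial}(ii), $I_{\rho/4}u(x)\le C\rho$. If $x\in K$ and $\rho\le1$, then $K$ fills a fixed fraction of $B_{\rho/4}(x)$, and the mean value inequality gives $I_{\rho/4}u(x)\ge ct$. Hence $\rho\ge c$ on $K$. Where $\rho<c/2$, Harnack's inequality gives $u(x)\le C\rho$. The rest follows from interior gradient estimates and the H\"older estimate at a Lipschitz boundary.
\end{proof}

\subsection{Bending the free boundary}
Given a small $\delta>0$, an \emph{almost subsolution} is a $(1-C\delta)Q$-subsolution and an \emph{almost supersolution} is a $(1+C\delta)Q$-supersolution. We add a vertical displacement to Caffarelli's perturbation. This is what lets us avoid nondegeneracy assumptions.

\begin{lemma}\label{l.bend}
There are $c_0\in(0,1)$ and $C_0$ such that the following holds for small $\delta$. Let $G$ be open and let $\varphi:G\to(0,\delta]$ be locally $\delta$-Lipschitz. Suppose that at each point $\varphi$ is touched from below by a smooth $\tilde\varphi$ with $\tilde\varphi\Delta\tilde\varphi\ge C_0|\nabla\tilde\varphi|^2$ at that point. Write $S_\varphi V(x)=S_{\varphi(x)}V(x)$, and similarly for $I_\varphi$.
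\begin{enumerate}
\item If $V$ is an almost subsolution in $G+B_1$, then so is, in $G$,
\[
P=\begin{cases}\max\{S_{2\varphi}V,\ S_\varphi V+c_0\varphi\}&\text{where }\dist(\cdot,\supp V)\le\varphi,\\ S_{2\varphi}V&\text{elsewhere.}\end{cases}
\]
\item If $V$ is an almost supersolution in $G+B_1$, then so is, in $G$,
\[
P=\min\{I_{2\varphi}V,\ (I_\varphi V-c_0\varphi)_+\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. We first show that $S_\varphi V$ is an almost subsolution. Its support is $\{\dist(\cdot,\supp V)\le\varphi\}$. Let $\psi$ touch it from above in this set at $x_0$. Choose $y_0=x_0+\varphi(x_0)\nu\in\supp V$ with $|\nu|\le1$ and $V(y_0)=\psi(x_0)$. If $|\nu|<1$, a translate of $\psi$ touches $V$ at $y_0$ and we are done.

Let $|\nu|=1$. Put $p=\nabla\tilde\varphi(x_0)$ and $\mu=|\nu+p|$. Choose a rotation $O$ with $\mu O^T\nu=\nu+p$ and $|\mu O-\mathrm{Id}|\le C|p|$. Then $B=\mu O-\mathrm{Id}-\nu p^T$ satisfies $B^T\nu=0$. The map
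\[
T(x)=x+\tilde\varphi(x)\,\frac{\varphi(x_0)\nu+B(x-x_0)}{|\varphi(x_0)\nu+B(x-x_0)|}
\]
satisfies $|T(x)-x|\le\varphi(x)$. At $x_0$ we have, for $C_0$ large,
\[
T=y_0,\qquad DT=\mu O,\qquad\nu\cdot\Delta T=\Delta\tilde\varphi-|B|^2/\tilde\varphi\ge0.
\]
Thus $\chi=\psi\circ T^{-1}$ touches $V$ from above in $\supp V$ at $y_0$. On the set $\{|x-y_0|\le\tilde\varphi(x)\}$ the function $\psi$ has a local minimum at $x_0$. Hence $\nabla\psi(x_0)=t(\nu+p)$ with $t\ge0$, and $\nabla\chi(y_0)=t\nu$. It follows that
\[
\Delta\psi(x_0)\ge\mu^2\Delta\chi(y_0),\qquad|\nabla\psi(x_0)|=\mu|\nabla\chi(y_0)|.
\]
Since $|\mu-1|\le\delta$ and $Q$ is Lipschitz, this proves the claim. For $I_\varphi V$ the same computation has $t\le0$, which reverses the inequality. Both claims also apply to $2\varphi$.

2. In (i), at a point where $\dist(\cdot,\supp V)=\varphi$ we have $S_\varphi V=0$, while $S_{2\varphi}V\ge c\varphi$ by Lemma~\ref{l.radial}(i). For $c_0<c$ we get $P=S_{2\varphi}V$ near that point. Where $\dist(\cdot,\supp V)<\varphi$, the function $P$ is positive, and it is subharmonic because $\varphi$ is.

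3. In (ii), $P$ is superharmonic where positive. At zeros of $I_{2\varphi}V$ we use Step 1. At any other zero $x_0$ of $P$, we have $V>0$ on $\overline B_{2\varphi(x_0)}(x_0)$ and $I_\varphi V(x_0)\le c_0\varphi(x_0)$. Comparison with a multiple of $H_{2\varphi(x_0)}$ in an annulus gives, for small $a$,
\[
I_{\varphi(x_0)-a}V(x_0)\le(1+Ca/\varphi(x_0))\,I_\varphi V(x_0)\le c_0(\varphi(x_0)+Ca).
\]
Taking $a=2|x-x_0|$ yields $P(x)\le Cc_0|x-x_0|$. For $c_0$ small this gives the supersolution condition at $x_0$.
\end{proof}

\subsection{Energy minimizers}
A function $u\in H^1(\R^d)$ with $u\ge0$ and $u=t$ on $K$ is a \emph{local minimizer} if there is $\eta>0$ such that $E_\ep(u)\le E_\ep(v)$ for all such $v$ with $|v-u|\le\eta$ and $\supp v\subset\supp u+B_\eta$. The next lemma is a version of a result in \cite[Section 2.5]{F}, for barriers with no regularity.

\begin{lemma}\label{l.trap}
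Let $q=Q(\cdot/\ep)$ and $\theta\in(1,2]$. Let $w_+\in C_c(\R^d)$ be a $q/\theta$-supersolution outside $K$, with $w_+>t$ on $K$. Let $w_-<t$ be a $\theta q$-subsolution outside $K$, continuous and positive up to $\partial K$. If $\supp w_-\subset\{w_+>0\}$, there is a locally minimizing solution $u$ of height $t$ with $w_-\le u\le w_+$.
\end{lemma}

\begin{proof}
1. For small $\sigma$, let $N_-$ and $N_+$ be the open $\sigma$-neighborhoods of $K\cup\supp w_-$ and of $\{w_+=0\}$. Their closures are disjoint. Let $u$ minimize
\[
J(u)=\int|\nabla u|^2+\int_{\R^d\setminus N_-}q^2\mathbf 1_{\{u>0\}}
\]
among $0\le u\le t$ with $u=t$ on $K$ and $u=0$ on $N_+$. Then $u$ is subharmonic outside $K$, harmonic in $N_-\setminus K$, and continuous and superharmonic in $N_-$. By the maximum principle, $u>\max w_-$ on a neighborhood of $K$ which does not depend on $\sigma$. Compare translates of $u$ with $w_-$ in $\{w_->0\}\setminus K$, and with $w_+$ in $\{0<w_+<t\}$. For small $\sigma$ this gives
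\begin{equation}\label{e.order}
w_-(y)\le u(x)\le w_+(y)\quad\text{for }|x-y|<\sigma,\ y\notin K.
\end{equation}

2. We use a standard energy comparison, as in \cite{DS}. Let $\psi\le t$ be smooth on a closed ball $B$ disjoint from $K$.
\begin{itemize}
\item[(a)] If $B\cap N_-=\emptyset$, $\Delta\psi<0$, $|\nabla\psi|<q$, and $u\le\psi_+$ near $\partial B$, then $u\le\psi_+$ in $B$.
\item[(b)] If $B\cap N_+=\emptyset$, $\Delta\psi>0$, $|\nabla\psi|>q$, and $u\ge\psi$ near $\partial B$, then $u\ge\psi$ in $B$.
\end{itemize}
For (a), let $z=(u-\psi_+)_+\mathbf 1_B$ and use $|\nabla z|^2+q^2\ge2\nabla z\cdot\nabla\psi$ on $\{\psi\le0<z\}$. This gives $J(u)-J(u-z)\ge-2\int z\Delta\psi$. For (b), let $z=(\psi-u)_+\mathbf 1_B$ and use $|\nabla z|>q$ almost everywhere on $\{u=0<z\}$. This gives $J(u+z)-J(u)\le-2\int z\Delta\psi$. In both cases $z=0$.

3. Let $x_0\in\partial N_+$, let $y_0$ be a nearest zero of $w_+$, let $m$ be their midpoint, and put $\rho=\sigma/2$. By \eqref{e.order} and Lemma~\ref{l.radial}(ii), as $a\to0$,
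\[
\sup_{B_{\rho+a}(m)}u\le I_{\rho-a}w_+(m)\le(1+o(1))\,a\,q(y_0)/\theta.
\]
Also $u=0$ in $B_\rho(m)$. For small $\sigma$, subharmonicity gives $u\le(\psi_0)_+$ near $x_0$, where $\psi_0=\beta H_\rho(|\cdot-m|)$ and $0<\beta<q(x_0)$. Apply (a) to
\[
\psi=(1+\kappa)\psi_0-A\psi_0^2+|x-x_0|^2-\tau,
\]
choosing in turn $\kappa$ small, $A$ large, a small ball about $x_0$, and $\tau>0$ small. We find $u=0$ near $x_0$.

For $x_0\in\partial N_-$, take instead a nearest point $y_0$ of $\supp w_-$. Now \eqref{e.order} and Lemma~\ref{l.radial}(i) give $u\ge\psi_0=-\beta H_\rho(|\cdot-m|)$ near $x_0$, with $\beta>q(x_0)$. Apply (b) to $(1-\kappa)\psi_0+A\psi_0^2-|x-x_0|^2+\tau$. We find that $u$ is bounded below by a positive constant near $x_0$.

4. Thus $u$ vanishes near $\overline N_+$ and has a positive lower bound near $\overline N_-$. Every sufficiently close competitor, truncated at $t$, is admissible and positive on $N_-$. For such functions $E_\ep-J$ is constant, so $u$ is a local minimizer. In particular it is harmonic near $\overline N_-$, outside $K$. In small balls about the other points of $\supp u$ it minimizes $E_\ep$, so by \cite{AC} it is continuous, and harmonic where positive. Finally, (a) and (b) applied to $\psi\pm(|x-x_0|^4-\tau)$ give the viscosity conditions at each free boundary point $x_0$.
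\end{proof}

\begin{remark}\label{r.default}
Either barrier may be omitted. For $w_+$ one can take $\min\{t+1,\frac12(\min Q)(-H_\rho(|x|))_+\}$ with $\rho$ large. For $w_-$ one can take the supremum of $2(\max Q)(-H_{Ca}(|x-z|))_+$ over all $z$ with $B_a(z)\subset K$, where $C=C(K)$ is large and $a$ is small.
\end{remark}

\section{Rescaling lattice patterns}\label{s.lattice}

In this section all constants depend only on $d$.

\begin{proposition}\label{p.lattice}
There are $\eta_0,\gamma_0\in(0,\frac12)$ such that the following holds for large $L$. Let $A_\omega\subset\Z^d\cap B_L$ be sets indexed by labels $\omega\in\Sigma$. Suppose that $|\Sigma|,R\le L^{\gamma_0}$ and $|1/\lambda-1|\le\eta_0$. Then there are finite sets $A'_\omega\subset\Z^d$ with two properties.
\begin{enumerate}
\item Each $x\in A'_\omega$ has a \emph{source} $y\in A_\omega$, meaning that $|x/\lambda-y|\le L^{1-\gamma_0}$ and, for all $\omega'\in\Sigma$ and $|m|\le R$,
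\[
y+m\in A_{\omega'}\ \Longrightarrow\ x+m\in A'_{\omega'}.
\]
\item For each $y\in A_\omega$ there is $x\in A'_\omega$ with $|x-\lambda y|\le\sqrt d$.
\end{enumerate}
\end{proposition}

\subsection{A game of finite length}
Consider the following game. At the position $(x_t,\omega_t)$ we must name a point $y_t\in A_{\omega_t}$ with
\begin{equation}\label{e.safe}
|x_t/\lambda-y_t|\le L^{1-\gamma_0}.
\end{equation}
The opponent then chooses $|m|\le R$ and $\omega_{t+1}$ with $y_t+m\in A_{\omega_{t+1}}$, and sets $x_{t+1}=x_t+m$.

Let $\mathcal W_i$ be the set of positions from which we can ensure \eqref{e.safe} at times $0,\dots,i$. These sets decrease, and $\mathcal W_i$ determines $\mathcal W_{i+1}$. Moreover $|\mathcal W_0|\le|\Sigma|(9L)^d<T:=\lfloor L^{d+1}\rfloor$. Hence $\mathcal W_T=\mathcal W_{T+1}$, and the sets $A'_\omega=\{x:(x,\omega)\in\mathcal W_T\}$ satisfy (i).

For (ii), fix $y_0\in A_{\omega_0}$ and $x_0\in\Z^d$ with $|x_0-\lambda y_0|\le\sqrt d$. It remains to find a strategy which maintains \eqref{e.safe} up to time $T$.

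\subsection{Decomposition into loops}
Put $n=2d+3$ and $\kappa=2d^2+3d+2$. Define $J_n=10\kappa$ and $J_{k-1}=4\kappa J_k^2$ for $1\le k\le n$. Set
\[
\gamma_0=1/J_0,\qquad\Lambda_k=L^{1/J_k},\qquad\ell_k=\lceil\Lambda_k^{1/2}\rceil,\qquad\rho_k=L/\Lambda_{k-1}^{2d+3},\qquad\sigma_k=L/\Lambda_k^{d+2}.
\]
Note that $\Lambda_k\le L^{1/10}$ and $\rho_k,\sigma_k\ge L^{9/10}$.

We divide time into nested \emph{blocks}. The blocks of level $0$ are the single steps $(t-1,t]$. The levels $1,\dots,J_1+\dots+J_n$ are grouped into consecutive \emph{stages}, and stage $k$ has $J_k$ levels. A block whose level lies in stage $k$ consists of $\ell_k$ consecutive blocks of the previous level, its \emph{children}. A block of the top level has length at least $L^{n/2}>T$.

Each block receives a \emph{residual} in $\Z^d$ when it ends, children before parents. For a single step the residual is $x_t-x_{t-1}$. Now take a block of level $j$ in stage $k$, whose children have endpoints $t_0<\dots<t_{\ell_k}$. Color each $i<\ell_k$ by the label $\omega_{t_i}$ together with the cube of the grid $\rho_k\Z^d$ which contains $x_{t_i}$. Starting at $i=0$, repeat the following until $i=\ell_k$.
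\begin{itemize}
\item Let $i'<\ell_k$ be the last index with the color of $i$.
\item If $i'>i$, call $(t_i,t_{i'}]$ a \emph{loop} of level $j$. Its \emph{vector} is the sum of the residuals of the children in it.
\item Call the child $(t_{i'},t_{i'+1}]$ a \emph{leftover}, and replace $i$ by $i'+1$.
\end{itemize}
The residual of the block is the sum of the residuals of its leftovers. Its loops are \emph{recorded} when the block ends. By induction, the displacement of $x$ over a block is its residual plus the vectors of all loops of that block and of its descendants.

Assume that \eqref{e.safe} holds before some time $t_*\le T$. We will prove it at $t_*$, and we consider only times $t\le t_*$. Then $|x_t|\le5L$, so the number of colors in stage $k$ is at most $|\Sigma|(CL/\rho_k)^d\le\Lambda_{k-1}^\kappa$. Each color produces at most one leftover in a block. Since $R\le\Lambda_0$, induction shows that a sum of at most $\ell_k$ residuals of children of stage $k$ blocks has length at most
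\[
\ell_k\Lambda_{k-1}^{1+\kappa J_k}\le\Lambda_k.
\]
In particular the vector of a loop of stage $k$ has length at most $\Lambda_k$. Splitting $(0,t]$ into maximal blocks also gives
\begin{equation}\label{e.pending}
|x_t-x_0-v_t|\le C\Lambda_n,
\end{equation}
where $v_t$ is the sum of the vectors of the loops recorded up to time $t$.

The \emph{type} of a loop is the pair $\iota=(j,c)$ of its level and its vector. Let $\mathcal I$ be the set of all pairs $(j,c)$ with $c\in\Z^d$ and $|c|\le\Lambda_k$, where $k$ is the stage of $j$. For such a pair put $\sigma_\iota=\sigma_k$. Define $\pi:\R^{\mathcal I}\to\R^d$ by $\pi(b)=\sum b_{(j,c)}\,c$.

\begin{lemma}\label{l.cancel}
Let $(s,t]$ be a loop of type $(j,c)$. Let $X\in\R^{\mathcal I}$ count, by type, the loops recorded at times in $(s,t]$. These are exactly the loops of level less than $j$ contained in $(s,t]$, and $x_t-x_s=c+\pi(X)$. Moreover there is $\hat X$ with
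\[
0\le\hat X\le X,\qquad\pi(\hat X)=\pi(X),\qquad\hat X_\iota\le\sigma_\iota/2\ \text{ for all }\iota.
\]
\end{lemma}

\begin{proof}
A loop is a union of children and omits the last child of its block. This gives the first two claims.

Let $k$ be the stage of $j$. The loop contains at most $C\ell_k^{J_k}\le CL^{1/2}$ loops of stage $k$, and we leave these entries of $X$ unchanged. Let $X'$ be the part of $X$ from earlier stages. Since $x_s$ and $x_t$ lie in the same cube,
\[
|\pi(X')|\le\sqrt d\,\rho_k+CL^{1/2}\Lambda_k\le C\rho_k.
\]
Let $\hat X'$ minimize the sum of its entries subject to $0\le\hat X'\le X'$ and $\pi(\hat X')=\pi(X')$. We may assume $\hat X'\ne0$. By minimality, the convex hull of the vectors occurring in $\hat X'$ misses the origin. Its point nearest to the origin lies in the relative interior of a simplex with linearly independent integer vertices $c_1,\dots,c_i$. The length of this point is
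\[
\frac{|c_1\wedge\dots\wedge c_i|}{|(c_2-c_1)\wedge\dots\wedge(c_i-c_1)|}\ge(2\Lambda_{k-1})^{-d}.
\]
So the entries of $\hat X'$ add up to at most $C\Lambda_{k-1}^d\rho_k\le\sigma_{k-1}/2$. This suffices, because $\sigma_k$ decreases in $k$.
\end{proof}

\subsection{The strategy}
On $\R^{\mathcal I}$ define weights, a metric and a potential by
\[
\mu_\iota(b)=\ee^{|b_\iota|/\sigma_\iota},\qquad\dd_\iota(b,b')=\Big|\int_{b_\iota}^{b'_\iota}\ee^{|\xi|/\sigma_\iota}d\xi\Big|,\qquad\dd=\sum_\iota\dd_\iota,\qquad\Phi(b)=\dd(0,b).
\]
We have
\begin{equation}\label{e.weight}
|\mu_\iota(b)-\mu_\iota(b')|\le\dd_\iota(b,b')/\sigma_\iota.
\end{equation}
If $|Y_\iota|\le\sigma_\iota$ for all $\iota$, we also have
\begin{equation}\label{e.shift}
\dd(b+Y,b'+Y)\le\ee\,\dd(b,b'),\qquad\dd(b,b+Y)\le\ee\sum_\iota|Y_\iota|\,\mu_\iota(b).
\end{equation}

Write $1/\lambda=1-\eta$. Along with $y_t$ we keep a vector $b_t\in\R^{\mathcal I}$, starting from $b_0=0$. After the opponent's move $m$ at time $t$, start from $b=b_{t-1}$ and do the following.
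\begin{itemize}
\item \emph{Charge.} For each loop recorded at time $t$, in turn, subtract $\eta$ from $b_\iota$, where $\iota$ is its type. The \emph{weight} of the loop is the value of $\mu_\iota(b)$ just before its charge.
\item \emph{Relax.} Let $(y_t,b_t)$ minimize $\Phi(b')+\frac12\dd(b,b')$ over all $(y',b')$ with $y'\in A_{\omega_t}$ and $y'+\pi(b')=y_{t-1}+m+\pi(b)$.
\end{itemize}
The pair $(y_{t-1}+m,b)$ is admissible, and the minimum exists because $\Phi$ is coercive. By construction,
\begin{equation}\label{e.invariant}
y_t+\pi(b_t)=y_0+x_t-x_0-\eta v_t.
\end{equation}
By the triangle inequality,
\begin{equation}\label{e.stationary}
\Phi(b_t)\le\Phi(b')+\tfrac12\dd(b_t,b')\quad\text{if }y'\in A_{\omega_t}\text{ and }y'+\pi(b')=y_t+\pi(b_t).
\end{equation}

Let $\mathcal L(s,t]$ be the total $\dd$-length of all charges and relaxations at times in $(s,t]$, and put $\mathcal L=\mathcal L(0,t_*]$. The key estimate says that loops of large weight can occur only if $b$ moves.

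\begin{lemma}\label{l.weights}
The total weight of the loops recorded up to time $t_*$ is at most $C(T+\mathcal L)$.
\end{lemma}

\begin{proof}
Let $(s,t]$ be a loop of type $\iota=(j,c)$. Let $X$ and $\hat X$ be as in Lemma~\ref{l.cancel}, and let $W$ be the total weight of the loops counted by $X$. Let $b$ be $b_s$ or $b_t$. For each type $\iota'$, use \eqref{e.weight} to compare $\mu_{\iota'}(b)$ with the average weight of the $X_{\iota'}$ loops of that type. Since $\hat X_{\iota'}\le\min\{X_{\iota'},\sigma_{\iota'}\}$, we get
\begin{equation}\label{e.nested}
\sum_{\iota'}\hat X_{\iota'}\,\mu_{\iota'}(b)\le W+\mathcal L(s,t].
\end{equation}

Let $\mathbf e_\iota$ be the basis vector and put $Y=\mathbf e_\iota+(1-\eta)\hat X$. By \eqref{e.invariant},
\[
y_t+\pi(b_t)=y_s+\pi(b_s)+\pi(Y).
\]
Since $\omega_s=\omega_t$, the pair $(y_t,b_t-Y)$ is a competitor in \eqref{e.stationary} at time $s$, and $(y_s,b_s+Y)$ is a competitor at time $t$. We claim that
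\begin{equation}\label{e.oneloop}
\min\{\mu_\iota(b_s),\mu_\iota(b_t)\}\le C(1+W+\mathcal L(s,t]).
\end{equation}

Suppose first that $(b_s)_\iota\ge1$. Put $b^\circ=b_s-\mathbf e_\iota$ and $a=\dd(b_s,b^\circ)$. Then $a\ge\mu_\iota(b_s)/\ee$ and $\Phi(b^\circ)=\Phi(b_s)-a$. Stationarity at time $s$ gives
\[
\Phi(b_s)\le\Phi(b^\circ)+\tfrac12a+\tfrac32\dd(b^\circ,b_t-Y).
\]
Hence $a\le3\dd(b^\circ,b_s-Y)+3\dd(b_s-Y,b_t-Y)$, and \eqref{e.oneloop} follows from \eqref{e.shift} and \eqref{e.nested}. If $(b_t)_\iota\le-1$, the same argument applies at time $t$ with $b^\circ=b_t+\mathbf e_\iota$. Otherwise the interval between $(b_s)_\iota$ and $(b_t)_\iota$ meets $[-1,1]$, and \eqref{e.oneloop} follows from \eqref{e.weight}.

By \eqref{e.weight}, the weight of the loop exceeds the left side of \eqref{e.oneloop} by at most $\mathcal L(\mathcal B)/\sigma_\iota$, where $\mathcal B$ is its block. This block has at most $\ell_k\le\sigma_\iota$ loops. Loops of the same level are disjoint, and so are blocks. The total weight $W_j$ of the loops of level $j$ therefore satisfies
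\[
W_j\le C\Big(T+\mathcal L+\sum_{i<j}W_i\Big).
\]
The number of levels depends only on $d$, so the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.lattice}]
Let $\mathcal L_c$ be the total length of the charges. A charge raises $\Phi$ by at most its length, and a relaxation lowers $\Phi$ by at least half its length. Hence $\Phi(b_{t_*})\le\mathcal L_c$ and $\mathcal L\le3\mathcal L_c$. By \eqref{e.shift} and Lemma~\ref{l.weights},
\[
\mathcal L_c\le C|\eta|(T+3\mathcal L_c).
\]
For $\eta_0$ small this gives $\Phi(b_{t_*})\le T$, so $|(b_{t_*})_\iota|\le\sigma_\iota\log(1+T)$. Therefore
\[
|\pi(b_{t_*})|\le C\sum_{k=1}^n\Lambda_k^{d+1}\sigma_k\log L\le CL^{1-1/J_1}\log L.
\]
By \eqref{e.pending} and \eqref{e.invariant}, $|x_{t_*}/\lambda-y_{t_*}|\le|\pi(b_{t_*})|+C\Lambda_n$. Since $\gamma_0<1/J_1$, this proves \eqref{e.safe} at time $t_*$ for large $L$.
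\end{proof}

\section{Change of scale}\label{s.scale}

In this section the period is $1$, and $\delta$ is small depending on $d$ and $Q$. Put $N=(3d+10)/\gamma_0$ and $L=\delta^{-N}$. We use the lengths
\[
g=\delta^{-d-2},\qquad h=g/\delta,\qquad R=h/\delta,\qquad\ell=\delta^3L,\qquad s=\delta^2L,\qquad r=\delta L.
\]
Each is at most $\delta$ times the next. Fix $\lambda$ with $|1/\lambda-1|\le\eta_0$, and write $\bar x=x/\lambda$.

\begin{proposition}\label{p.step}
Let $G\subset B_{L/2}$ be open and let $0\le u\le L/\delta$. If $u$ is a $Q$-subsolution in $G$, there is a $Q$-subsolution $w$ in $\lambda G_{20r}$ with
\[
\lambda u(\bar x)\le w(x)\le(1+C\delta)\lambda S_{3r}u(\bar x).
\]
If $u$ is a $Q$-supersolution in $G$, there is a $Q$-supersolution $w$ in $\lambda G_{20r}$ with
\[
(1-C\delta)\lambda I_{3r}u(\bar x)\le w(x)\le\lambda u(\bar x).
\]
\end{proposition}

We treat the two cases together and mark them (sub) and (super). It suffices to construct an almost subsolution or almost supersolution, since we can then multiply by $1\pm C\delta$.

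Modify $u$ outside $G_r$ so that it is continuous on $\R^d$ and equals $0$ (sub) or $L/\delta$ (super) outside $G$. At a point $x$ the argument uses the equation only within $10r$ of $\bar x$, so this is harmless. Let
\[
F=\supp u\ \text{ (sub)},\qquad F=\{u=0\}\ \text{ (super)},\qquad D(y)=r-\dist(y,F).
\]
We may assume that $F\ne\emptyset$. Lemma~\ref{l.radial} bounds the slope at distance $h$ in terms of the slope at distance $s$:
\begin{align}
\text{(sub)}\quad&S_{r+1}u(y)+1\le(1+C\delta)\frac{D(y)+C}{s}\,S_{r+s}u(y)&&\text{if }-1\le D(y)\le3h,\label{e.slopesub}\\
\text{(super)}\quad&I_{r+1}u(y)\ge(1-C\delta)\frac{|D(y)|}{s}\,I_{r-s}u(y)&&\text{if }-3h\le D(y)\le-h.\label{e.slopesuper}
\end{align}

\subsection{Thickening}

\begin{lemma}\label{l.thick}
In case \textup{(sub)} there is an almost subsolution $V\le S_{r+\delta}u$ which is positive on $\{2g\le D\le4g\}$. In case \textup{(super)} there is an almost supersolution $V\ge I_{r+\delta}u$ which vanishes on $\{D\ge g\}$.
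\end{lemma}

\begin{proof}
Let $V_0(y)$ be the maximum (sub) or minimum (super) of $u(y+k+z)$ over $k\in\Z^d\cap\overline B_r$ and $|z|\le\delta$. It is an almost subsolution or almost supersolution, respectively.

Let $\zeta$ be a smooth periodic function of mean one, supported in $\Z^d+B_\delta$, with $0\le\zeta\le C\delta^{-d}$. For small $c$ there is a periodic solution of $\Delta p=c\delta^d(\zeta-1)$ with $1\le p\le2$ and $|\nabla p|\le1$. With $a=\delta^{d+1}$, put
\[
\Gamma(y)=\frac{2L}\delta\,\frac{\cosh(a|y|)}{\cosh(a(r-1))}\,p(y).
\]
Then $\Delta\Gamma<0$ outside $\Z^d+B_\delta$, and $|\nabla\Gamma|\le2\Gamma$. Also $\Gamma\ge2L/\delta$ outside $B_{r-1}$. Since $ag=1/\delta$, we have $\Gamma\le\delta$ on $\overline B_{r-g}$.

(sub) Take $V=V_0$. If $V(y)=0$, then $u(y+\cdot)$ vanishes on $\overline B_{r-1}\cap(\Z^d+\overline B_\delta)$. The maximum principle gives $u(y+\cdot)\le\Gamma$ in $B_{r-1}$, so $S_{r-g}u(y)\le\delta$. If $2g\le D(y)\le4g$, this contradicts Lemma~\ref{l.radial}(i).

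(super) Take $V(y)=\min\{V_0(y),\min_{z\in F}(\Gamma(y-z)-\delta)_+\}$. Suppose that the term with index $z$ is less than $V_0(y)$. Then $|y-z|<r-1$, so $I_{r+\delta}u(y)=0$. Since $V_0(y)>0$, we also have $y-z\notin\Z^d+\overline B_\delta$. Near $y$ this term is therefore superharmonic where positive, and its slope is at most $2\delta$ on its free boundary. So $V$ is an almost supersolution, and the stated bounds hold.
\end{proof}

\subsection{Labels and pieces}
Let $\tau=1/\lceil\delta^{-2}\rceil$. We use one label $*$, with $A_*=\{y\in\Z^d:D(y)\ge0\}$. The other labels are pairs $(\Box,t)$, where $\Box$ is one of the cubes of side $\tau$ which partition $[0,1)^d$, and $t\in\tau\Z\cap[0,h\delta^{-4}]$. A point $y\in\Z^d$ belongs to $A_{(\Box,t)}$ if it has a \emph{witness}. This is a point $\xi\in y+\Box$ with $|D(\xi)|\le h+1$ and
\[
\xi\in\supp V,\ \ V(\xi)\ge t\ \text{ (sub)},\qquad\qquad V(\xi)\le t\ \text{ (super)}.
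\]
There are at most $\delta^{-3d-10}=L^{\gamma_0}$ labels. Apply Proposition~\ref{p.lattice} with radius $2R$, and fix a source for each point of each $A'_\omega$. Note that $L^{1-\gamma_0}\le\ell$.

For $y\in\Z^d$ let $G^y=\{y':|y'-y|<R,\ |D(y')|<3h\}$. On this set define
\[
\varphi_y(y')=\tau\exp\Big(a_1-1-\frac{4a_1|y'-y|^2}{R^2}+\frac{a_2(D(y')+4h)^2}{R^2}\Big),
\]
where $a_1$ is a large constant and $a_2=8da_1+C_0(8a_1+1)^2$. The last term in the exponent lies in $[0,1]$, because $h=\delta R$. So we can fix $a_1$ such that
\begin{equation}\label{e.phi}
\varphi_y\le\tau\ \text{ if }|y'-y|\ge R/2,\qquad c_0\varphi_y\ge10d\tau\ \text{ if }|y'-y|\le R/4.
\end{equation}
At a given point, replace $D$ by $r-|\cdot-y_0|$, where $y_0$ is a nearest point of $F$. This gives a smooth function touching $\varphi_y$ from below. Its logarithm has gradient at most $(8a_1+1)/R$ and Laplacian at least $(a_2-8da_1)/R^2$. So Lemma~\ref{l.bend} applies to $V$ and $\varphi_y$. Call the resulting function $P_y$.

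\subsection{Gluing}
We build $w$ from a finite family of continuous functions, called \emph{members}. Each has an open domain and a closed \emph{core} inside its domain. There are three kinds. The constant $C_1$ will be chosen large, and then $C_2$ larger.

\smallskip
\emph{Pieces.} Let $z\in A'_\omega$ have source $y$, and let $k\in\Z^d$ with $|k|\le\lambda r$. The piece is $x\mapsto P_y(y')$, where
\[
y'=y+x-z-k.
\]
Its domain is $\{y'\in G^y\}$ and its core is $\{|y'-y|\le R/2,\ |D(y')|\le2h\}$. It is an integer translate of $P_y$, so it is an almost subsolution or almost supersolution.

\smallskip
\emph{Radial members.} Let $z\in A'_*$. In case (sub), put
\[
f_z(x)=\alpha_z\big(-H_{\lambda r-6g}(|x-z|)\big)_+,\qquad\alpha_z=(1+C_1\delta)\,S_{r+s+2\ell}u(\bar z)/s,
\]
with domain $|\bar x-\bar z|>r-s-5\ell$ and core $|\bar x-\bar z|\ge r-s-4\ell$. In case (super), put
\[
f_z(x)=\alpha_z\big(H_{\rho_z}(|x-z|)\big)_+,\qquad\alpha_z=(1-C_1\delta)\,I_{r-s+2\ell}u(\bar z)/s,
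\]
with domain $|\bar x-\bar z|<r+s-4\ell$ and core $|\bar x-\bar z|\le r+s-5\ell$. Here $\rho_z=\lambda r-6g$ if $\alpha_z\ge\delta$, and $\rho_z=\lambda r+4h$ otherwise.

\smallskip
\emph{The far member.} Its domain and core are the whole space, and it is
\[
f_\infty(x)=(1+C_2\delta)\lambda S_{2r-2\ell}u(\bar x)\ \text{ (sub)},\qquad f_\infty(x)=(1-C_2\delta)\lambda I_{2r-2\ell}u(\bar x)\ \text{ (super)}.
\]

For $x\in\lambda G_{20r}$, let $w(x)$ be the maximum (sub) or minimum (super) of the members defined at $x$. Say that $f'$ \emph{dominates} $f$ at $x$ if $f'(x)\ge f(x)$ (sub) or $f'(x)\le f(x)$ (super).

\begin{lemma}\label{l.core}
Every member defined at $x$ is dominated at $x$ by a member whose core contains $x$.
\end{lemma}

\begin{proof}
1. Let $x$ lie in the domain but not in the core of $f_z$. Then $f_z(x)=(1+O(\delta))\alpha_z\lambda s$, and the ball defining $\alpha_z$ is contained in $\overline B_{2r-2\ell}(\bar x)$. So $f_\infty$ dominates $f_z$ if $C_2-C_1$ is large.

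2. From now on consider a piece defined at $x$, with $z,y,k,y'$ as above. We claim that there is $z'\in A'_*$ with
\begin{equation}\label{e.zprime}
|x-z'|\le\lambda r-D(y')+2\sqrt d,\qquad|\bar z'-y'|\le2\ell.
\end{equation}
If $D(y')\ge\sqrt d$, move $y'$ by the vector $(D(y')-\sqrt d)k/(\lambda r)$. Otherwise move it a distance $\sqrt d-D(y')$ toward a nearest point of $F$. The new point has $D\ge\sqrt d$ and lies within $\lambda r-D(y')+\sqrt d$ of $y'+k$. A lattice point $y_1$ nearest to it belongs to $A_*\cap B_{2R}(y)$. So $z'=z+y_1-y$ lies in $A'_*$, and it satisfies \eqref{e.zprime}.

3. Suppose that $|D(y')|\ge h$, and put $t=|D(y')|$.

(sub) If $D(y')=-t$, the piece vanishes at $x$ and $f_\infty$ dominates it. If $D(y')=t$, then \eqref{e.slopesub} and \eqref{e.zprime} give, for $C_1$ large,
\[
P_y(y')\le S_{r+1}u(y')+1\le(1+C\delta)\,\frac ts\,S_{r+s+2\ell}u(\bar z')\le\alpha_{z'}(t-7g).
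\]
If $x$ is in the core of $f_{z'}$, the right side is at most $f_{z'}(x)$. If not, then $f_\infty(x)\ge\lambda S_{r+s+2\ell}u(\bar z')\ge P_y(y')$.

(super) By \eqref{e.zprime}, $x$ is in the core of $f_{z'}$. If $D(y')=t$ or $\alpha_{z'}<\delta$, then $f_{z'}(x)=0$. In the remaining case $\delta\alpha_{z'}t\ge1$, and \eqref{e.slopesuper} gives, for $C_1$ large,
\[
P_y(y')\ge I_{r+1}u(y')-1\ge(1-C\delta)\,\frac ts\,I_{r-s+2\ell}u(\bar z')-1\ge\alpha_{z'}(t+7g)\ge f_{z'}(x).
\]

4. It remains to treat $|D(y')|<h$ and $|y'-y|>R/2$. Put $P=P_y(y')$. In case (sub) we may assume $P>0$, and then $P\le Ch\delta^{-3}$ by \eqref{e.slopesub}. In case (super) we may assume $P\le f_{z'}(x)\le Ch\delta^{-3}$.

By \eqref{e.phi} there is a point $\xi$ within $2\tau$ of $y'$ such that $\xi\in\supp V$ and $V(\xi)\ge P-\tau$ (sub), or $V(\xi)\le P+\tau$ (super). So $\xi$ is a witness for a point $y_1\in A_{(\Box,t)}$, with $t\ge P-2\tau$ (sub) or $t\le P+2\tau$ (super). Since $|y_1-y|\le2R$, the point $z_1=z+y_1-y$ lies in $A'_{(\Box,t)}$. Let $y_2$ be its source.

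At $x$, the piece given by $z_1$ and the same $k$ has the value $P_{y_2}(y'')$, where $y''=y_2+y'-y_1$. This point is within $(2+\sqrt d)\tau$ of a witness of $y_2$. In particular $x$ lies in the core of the new piece. By \eqref{e.phi},
\[
P_{y_2}(y'')\ge t+10d\tau\ge P\ \text{ (sub)},\qquad P_{y_2}(y'')\le(t-10d\tau)_+\le P\ \text{ (super)}.\qedhere
\]
\end{proof}

The radial and far members need not satisfy the free boundary condition. The next lemma shows that their free boundaries are hidden. Put $D'(x)=\lambda r-\dist(x,A'_*)$.

\begin{lemma}\label{l.hidden}
If $D'(x)\ge5g$, then $w(x)>0$ \textup{(sub)} or $w(x)=0$ \textup{(super)}. If $D'(x)<6g$, then $\dist(\bar x,F)>2r-2\ell$.
\end{lemma}

\begin{proof}
If $\dist(\bar x,F)\le2r-2\ell$, then $\dist(\bar x,A_*)\le r-2\ell+2\sqrt d$. By Proposition~\ref{p.lattice}(ii), $D'(x)\ge\lambda\ell\ge6g$. This proves the second claim.

If $D'(x)\ge\lambda r/2$, then $\dist(\bar x,F)\le3r/2+\ell$, and $f_\infty$ gives the first claim. Now let $5g\le D'(x)<\lambda r/2$. Let $z$ be a point of $A'_*$ nearest to $x$, and let $y$ be its source. Then $0\le D(y)<1$. Otherwise all lattice neighbors of $z$ would lie in $A'_*$, and one of them is nearer to $x$.

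Move $y$ a distance $3g$ toward a nearest point of $F$. Within $\sqrt d$ of the result choose $y'\in x+\Z^d$. Then $2g\le D(y')\le4g$, and $k=x-z-(y'-y)$ is an integer vector with $|k|\le\lambda r$. So $P_y(y')$ is the value of a piece at $x$. By Lemma~\ref{l.thick} it is positive (sub) or zero (super).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.step}]
Fix $x_0$. The cores are closed, so by Lemma~\ref{l.core}, near $x_0$ the function $w$ is the maximum or minimum of the members whose cores contain $x_0$. These are all defined near $x_0$. In particular $w$ is continuous.

(sub) All members are subharmonic, so $w$ is too. If $w(x_0)=0$, then $D'(x_0)<5g$ by Lemma~\ref{l.hidden}. The radial and far members then vanish near $x_0$, and only pieces remain. So $w$ is an almost subsolution.

We have $w\ge f_\infty\ge\lambda u(\bar x)$. For the upper bound, a radial member which is positive at $x$ has $|\bar x-\bar z|<r$ and is at most $(1+C\delta)\lambda S_{r+s+2\ell}u(\bar z)$. A piece has $|\bar x-y'|\le r+2\ell$, and by \eqref{e.slopesub} it is at most $C\delta S_{r+s}u(y')$. Both bounds, and $f_\infty(x)$, are at most $(1+C\delta)\lambda S_{3r}u(\bar x)$.

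(super) If $D'(x_0)>5g$, then $w$ vanishes near $x_0$. Otherwise the far member and the radial members with $\alpha_z\ge\delta$ are positive and superharmonic near $x_0$. The other radial members have slope less than $\delta$ on their free boundaries. So $w$ is an almost supersolution.

We have $w\le f_\infty\le\lambda u(\bar x)$. If a piece or a radial member is defined at $x$, then $F$ meets $B_{3r}(\bar x)$ and the lower bound is trivial. Otherwise $w(x)=f_\infty(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.scale}]
Join $\ep$ to $\ep'$ by a monotone sequence $\ep_1,\dots,\ep_m$ with $|\ep_{i+1}/\ep_i-1|\le\eta_0$, with equality at all steps but the last. At step $i$, apply Proposition~\ref{p.step} to $u_i(\ep_i\,\cdot)/\ep_i$, where $u_i$ is the current function. Use $L=4M/\ep_i$, $\delta_i=L^{-1/N}$ and $\lambda=\ep_i/\ep_{i+1}$.

In the original variables, this step costs a factor $1\pm C\delta_i$, and a length $CM\delta_i$ in the radius and in the domain. The $\delta_i$ are summed by a geometric series, so $\sum\delta_i\le C\max\{\ep,\ep'\}^{1/N}$. In particular $u_i\le2M$ throughout. The theorem follows with $\gamma=1/(2N)$.
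\end{proof}

\section{Limit shapes of local minimizers}

\subsection{Star-shaped limits}
If a set $X$ is star-shaped with respect to every point of $B_\rho$, then
\begin{equation}\label{e.star}
X+B_{(\lambda-1)\rho}\subset\lambda X\quad\text{for }\lambda>1.
\end{equation}

\begin{proposition}\label{p.persist}
Let $K$ and $\Omega$ be as in Theorem~\ref{t.main}, and let $\sigma,\ep,\ep_1,\ep_2$ be small. Let $w_1,w_2\in C_c(\R^d)$ be a subsolution at scale $\ep_1$ and a supersolution at scale $\ep_2$ outside $K$, with $\varrho(w_1),\varrho(w_2)<\sigma$. Then at scale $\ep$ there is a locally minimizing solution $u$ of height $1$ with
\[
\varrho(u)\le2\sigma+C\delta,\qquad\delta=\max\{\ep,\ep_1,\ep_2\}^\gamma.
\]
\end{proposition}

\begin{proof}
By the maximum principle, $w_1\le\ee^\sigma$. Replace $w_2$ by $\min\{w_2,\ee^{-\sigma}\}$, which is a supersolution in $\R^d$. Let $\lambda=\ee^{\sigma+C_1\delta}$.

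The function $w_1(\lambda\,\cdot)/\lambda$ is a subsolution outside $K/\lambda$ and is at most $\ee^{-C_1\delta}$. Its positivity set lies between $\ee^{-2\sigma-C_1\delta}\Omega$ and $\ee^{-C_1\delta}\Omega$. The supersolution $\lambda w_2(\cdot/\lambda)$ equals $\ee^{C_1\delta}$ on $\lambda K$. Its positivity set lies between $\ee^{C_1\delta}\Omega$ and $\ee^{2\sigma+C_1\delta}\Omega$.

Transfer both to scale $\ep$ by Theorem~\ref{t.scale} in a large ball, and extend them by zero. Multiply the subsolution by $1+\delta$ and divide the supersolution by $1+\delta$. The errors are at most $C\delta$, with $C$ independent of $C_1$. For $C_1$ large, \eqref{e.star} shows that the resulting pair satisfies the hypotheses of Lemma~\ref{l.trap} with $t=1$. That lemma provides $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Clearly (iii) implies (i).

Assume (i), with solutions $u_j\to u_\Omega$, and fix $\sigma>0$. The closure of $\ee^{-\sigma}\Omega$ is compact in $\Omega$, so $u_j>0$ there for large $j$. Suppose that $u_j(x)>0$ for some $x\notin\ee^\sigma\Omega$. By \eqref{e.star}, the ray $\{\mu x:\mu\ge1\}$ stays at distance at least $2a:=\rho\sigma$ from $\Omega$. Take the largest $\mu$ with $\dist(\mu x,\supp u_j)=a$. Lemma~\ref{l.radial}(i) gives $S_{3a/2}u_j(\mu x)\ge ca$, while $S_{3a/2}u_\Omega(\mu x)=0$. This is impossible for large $j$. Hence $\varrho(u_j)\to0$, which gives (ii).

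Assume (ii). For a given $\ep$, apply Proposition~\ref{p.persist} far along the two sequences. We obtain $u^\ep$ with $\varrho(u^\ep)<\sigma:=C\ep^\gamma$. This gives the estimate for the free boundaries. The function $u^\ep-u_\Omega$ is harmonic in $\ee^{-\sigma}\Omega\setminus K$ and vanishes on $K$. Outside $\ee^{-\sigma}\Omega$ we have $u^\ep\le C\sigma$ by Lemma~\ref{l.apriori}. Hence $u^\ep\to u_\Omega$ uniformly, and $u_\Omega$ inherits the Lipschitz bound near $\partial\Omega$. So $u_\Omega\le C\sigma$ outside $\ee^{-\sigma}\Omega$ as well, and the maximum principle gives (iii).
\end{proof}

\subsection{Smallest and largest solutions}

\begin{proof}[Proof of Theorem~\ref{t.extremal}]
Solutions of every height exist by Remark~\ref{r.default}, and they are equicontinuous by Lemma~\ref{l.apriori}. So $u_\ep^\pm(t)$ are monotone uniform limits of finite maxima or minima of solutions. Hence $u^+_\ep(t)$ is a subsolution outside $K$, and $u^-_\ep(t)$ is a supersolution in $\R^d$. Let $\delta=\max\{\ep,\ep'\}^\gamma$ and $a=C_1\delta^\beta$, with $\beta$ from Lemma~\ref{l.apriori} and $C_1$ large.

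1. Transfer $u^-_{\ep'}(t+a)$ to scale $\ep$ and divide by $1+\delta$. On $K$ the result is at least $(1-2\delta)(t+a-C\delta^\beta)>t$. By Lemma~\ref{l.trap} and Remark~\ref{r.default}, some locally minimizing solution $u$ of height $t$ satisfies
\[
u^-_\ep(t)\le u\le u^-_{\ep'}(t+a).
\]

2. Transfer $u^+_{\ep'}(t-a)$ to scale $\ep$. The result $u'\le(1+\delta)(t-a)$ is defined where $\dist(\cdot,K)>\delta$. Fix a smooth neighborhood $G$ of $K$ on whose closure all solutions are positive. Let $f=(1-2\delta)t\,u_G$. Within $2\delta$ of $K$ we have $f\ge t-C\delta^\beta>(1+\delta)(t-a)$. Thus $\max\{u',f\}$, read as $f$ near $K$, is a subsolution outside $K$. Multiply it by $1+\delta$ and apply Lemma~\ref{l.trap}. Some locally minimizing solution $u$ of height $t$ then satisfies
\[
u^+_{\ep'}(t-a)\le u\le u^+_\ep(t).
\]

3. Define $u_0^\pm(t)=\limsup_{\ep\to0}u^\pm_\ep(t)$. By Steps 1 and 2 these families are nondecreasing. Sending either scale to zero gives the two-sided bound with $\gamma'=\beta\gamma$. Taking $\ep'=\ep$ gives the statement about local minimizers.

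4. Let $K$ be star-shaped about $0$, and let $1<\mu<\lambda$ be close to $1$. The supersolution $\lambda u^-_\ep(t)(\cdot/\lambda)$ exceeds $\mu t$ on $K$. The subsolution $u^+_\ep(\mu t)(\lambda\,\cdot)/\lambda$ is less than $t$. Multiply each by a constant close to $1$, apply Lemma~\ref{l.trap}, and let $\ep\to0$. This gives
\[
u_0^\pm(t)\le u^\pm_0(\mu t)\le\lambda u_0^\pm(t)(\cdot/\lambda).
\]
The $C^\beta$ bound in space now yields H\"older continuity in $t$.
\end{proof}

\section{The continuous part of the pinning interval}\label{s.cont}

\subsection{Bumps}
We describe the continuous part through a problem in a bounded domain, at scale $1$.

\begin{definition}
Let $p\ne0$, and let $\mathcal O\supset\overline B_{\sqrt d}$ be bounded and open. A \emph{lower bump} of slope $p$ is a $Q$-subsolution $w$ near $\overline{\mathcal O}$ with
\[
w>0\ \text{ on }\overline B_{\sqrt d},\qquad w(x)<p\cdot x-\sqrt d\,|p|\ \text{ on }\partial\mathcal O\cap\supp w.
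\]
An \emph{upper bump} of slope $p$ is a $Q$-supersolution $w$ near $\overline{\mathcal O}$ with
\[
w=0\ \text{ on }\overline B_{\sqrt d},\qquad w(x)>p\cdot x+\sqrt d\,|p|\ \text{ on }\partial\mathcal O.
\]
Let $\mathcal P_*$ and $\mathcal P^*$ be the sets of slopes of lower and upper bumps, and put
\[
Q_{*,cont}(e)=\inf\{\alpha>0:\alpha e\in\mathcal P_*\},\qquad Q^*_{cont}(e)=\sup\{\alpha>0:\alpha e\in\mathcal P^*\}.
\]
\end{definition}

Both sets are open. The set $\mathcal P_*$ is preserved by factors $\lambda\ge1$, and $\mathcal P^*$ by factors $0<\lambda\le1$. In particular $Q_{*,cont}$ is upper semicontinuous. Touching a lower bump from above by $p\cdot x-\kappa|x|^2$ plus a constant shows that $Q_{*,cont}\ge\min Q$. A cap cut from a radial subsolution of large radius shows that $Q_{*,cont}\le\max Q$.

\begin{lemma}\label{l.tile}
Let $G$ be bounded and open. Let $\varphi$ be continuous near $\overline G$, and $C^1$ near $\Gamma=\{\varphi=0\}\cap\overline G$. There is $C$ such that the following holds for all small $\ep$ and $|\tau|$.
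\begin{enumerate}
\item If $\varphi$ is subharmonic in $\{\varphi+\tau>0\}\cap G$ and $\nabla\varphi\in\mathcal P_*$ on $\Gamma$, there is a subsolution in $G$ at scale $\ep$ between $(\varphi+\tau)_+$ and $(\varphi+\tau+C\ep)_+$.
\item If $\varphi$ is superharmonic in $\{\varphi+\tau>0\}\cap G$ and $\nabla\varphi\in\mathcal P^*$ on $\Gamma$, there is a supersolution in $G$ at scale $\ep$ between $(\varphi+\tau-C\ep)_+$ and $(\varphi+\tau)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, finitely many bumps serve all slopes near $\nabla\varphi(\Gamma)$, with a uniform margin in the strict inequalities. Consider each $z\in\ep\Z^d$ within $\sqrt d\,\ep$ of a zero $x_z\in\overline G$ of $\varphi+\tau$. Choose one of these bumps $w$ with slope $p=\nabla\varphi(x_z)$, and place $\ep w((x-z)/\ep)$ on $z+\ep\mathcal O$. On that set,
\[
|\varphi(x)+\tau-p\cdot(x-z)|\le\sqrt d\,|p|\,\ep+o(\ep).
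\]
So near the boundary of its domain, the bump is at most $(\varphi+\tau)_+$ in case (i) and at least $(\varphi+\tau)_+$ in case (ii).

Take the maximum, respectively the minimum, of $(\varphi+\tau)_+$ and these bumps. Near $\{\varphi+\tau=0\}$ it is positive, respectively zero, so only the bumps contribute free boundary. The bounds hold because the bumps have diameter and height $O(\ep)$.
\end{proof}

In \cite[Section 7]{F} the continuous part is defined by the existence of such approximations for all harmonic test functions with nearly constant normal. Conversely, approximating a test function whose positivity set, or zero set, is strictly convex produces a bump. This is why we keep the notation of \cite{F}.

\begin{proof}[Proof of Theorem~\ref{t.smooth}]
The function $u_\Omega$ is $C^1$ up to $\partial\Omega$, with nonzero gradient. We first extend it in a superharmonic way. Let $\Omega'$ be the open $a$-neighborhood of $\Omega$, with $a$ small and fixed. In $\Omega'\setminus\overline\Omega$ the extension must be $C^1$ only at the zero level under consideration, so we argue with the domains $\Omega^b=\{\dist(\cdot,\Omega)<b\}$, $0<b\le a$, instead.

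These domains are uniformly $C^2$. Hence the functions $u_{\Omega^b}$ have extensions $\varphi_b$, negative outside $\overline{\Omega^b}$, which are uniformly $C^{1,1/2}$ near $\partial\Omega$ and converge there in $C^1$ to an extension $\varphi_0$ of $u_\Omega$. Fix $\theta>1$ so close to $1$ that $\nabla\varphi_0/\theta\in\mathcal P_*$ and $\theta\nabla\varphi_0\in\mathcal P^*$ on $\partial\Omega$. The proof of Lemma~\ref{l.tile} uses only finitely many bumps and a modulus of continuity of the gradient. So it applies to $\theta(1+b)\varphi_b$ with $\tau=0$, uniformly for small $b$. Let $G$ be a large ball minus $K$.

Apply Lemma~\ref{l.tile}(i) to $\varphi_0/\theta$ with $\tau=-C_1\ep$, and multiply by $\theta$. For $C_1$ large this gives $w_-$ with
\[
(u_\Omega-C\ep)_+\le w_-\le(u_\Omega-\ep)_+.
\]
Apply Lemma~\ref{l.tile}(ii) to $\theta(1+b)\varphi_b$ with $b=C_1\ep$, and divide by $\theta$. For $C_1$ large this gives $w_+$ which is positive on $\overline\Omega$, equals $1+b$ on $K$, and satisfies
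\[
w_+\le(1+b)u_{\Omega^b}\le u_\Omega+C\ep.
\]
Lemma~\ref{l.trap} places a locally minimizing solution between $w_-$ and $w_+$. It satisfies both estimates.
\end{proof}

\subsection{Convex limit shapes}
We use the following known facts.
\begin{itemize}
\item[(F1)] $Q^*$ is upper semicontinuous, and uniform limits of solutions satisfy $|\nabla u|\le Q^*(n)$ on the free boundary in the viscosity sense. For each $e$ there is a solution $v_e$ in $\R^d$ at scale $1$ with $Q^*(e)(x\cdot e-C)_+\le v_e\le Q^*(e)(x\cdot e+C)_+$. See \cite[Theorems 1.1 and 1.2, and Section 3]{F}, which build on \cite{CL,Kim}.
\item[(F2)] If $K$ and $\Omega$ are convex, then $\{u_\Omega\ge t\}$ is convex with smooth boundary for $0<t<1$ \cite{CS}.
\item[(F3)] Let $K'$ be compact, convex and smooth. Let $q:S^{d-1}\to[c,C]$ be upper semicontinuous. Let $u,w\in C_c(\R^d)$ be nonnegative, equal to $t$ on $K'$, and harmonic where positive outside $K'$. Suppose that $|\nabla w|\le q(n)$ on $\partial\{w>0\}$ in the viscosity sense, and that $u$ is a weak subsolution. Then $u\le w$ \cite[Corollary 3.7]{FP}; see also \cite{FS}.
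\end{itemize}
Being a weak subsolution means the following. Let $\psi=f(x\cdot e)$ with $f''<0$. Suppose that $\psi$ touches $u$ from above in $\supp u\cap G$ at a free boundary point $x$ of an open set $G$, and that $u<\psi$ on $\supp u\cap\partial G$. Orient $e$ along $\nabla\psi(x)$. Then $|\nabla\psi(x)|\ge q(e)$.

\begin{proof}[Proof of Theorem~\ref{t.convex}]
Write $u=u_\Omega$ and $s=s_\Omega$. In Steps 1 and 2 we assume that solutions $u_j$ at scales $\ep_j\to0$ converge to $u$.

1. \emph{Necessity of the lower bound.} Let $\alpha>s(e)$. Choose small $a,\tau>0$ with $M_e(a)<\alpha(a-3\tau)$. Choose $x_0\in\Omega$ with $x_0\cdot e<h_e+\tau$, and $z_j\in\ep_j\Z^d$ with $z_j\to x_0$. Let $G=\{x\cdot e<h_e+a\}\cap B_M$, where $B_M$ contains all the supports. For large $j$, the function $u_j$ is positive on a fixed neighborhood of $x_0$, and on $\partial G\cap\supp u_j$,
\[
u_j<\alpha(a-3\tau)<\alpha e\cdot(x-z_j)-\sqrt d\,\alpha\ep_j.
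\]
So $u_j(z_j+\ep_j\,\cdot)/\ep_j$ is a lower bump of slope $\alpha e$. Hence $Q_{*,cont}(e)\le s(e)$.

2. \emph{Necessity of the upper bound.} The maximum $M_e(a)$ is attained at a point $x_a$ with $x_a\cdot e=h_e+a$. By Lemma~\ref{l.apriori}, along a sequence $a\to0$ the functions $u(x_a-ae+a\,\cdot)/a$ converge locally uniformly to some $v$. This limit is harmonic where positive. It satisfies $v(y)\le s(e)(y\cdot e)_+$ and $v(e)=s(e)>0$. By the strong maximum principle, $v(y)=s(e)(y\cdot e)_+$. The viscosity inequality in (F1) passes to $v$, because $Q^*$ is upper semicontinuous. So $s(e)\le Q^*(e)$.

For sufficiency we assume both bounds and verify Theorem~\ref{t.main}(ii).

3. \emph{Supersolutions.} Fix a small $\sigma>0$. For each $e$ choose $0<3\tau_e<a_e\le\sigma$ with
\[
M_e(a_e)<(1+\sigma)Q^*(e)(a_e-3\tau_e).
\]
Finitely many of the half-spaces $\{x\cdot e<h_e+\tau_e\}$ cover $\partial\Omega$. For each of these directions, rescale $v_e$ to scale $\ep$. Translate it by a vector of $\ep\Z^d$ so that its free boundary is within $C\ep$ of $\{x\cdot e=h_e+2\tau_e\}$, and restrict it to $\{x\cdot e<h_e+a_e\}$.

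For small $\ep$, each restriction exceeds $u/(1+\sigma)$ on the boundary of its half-space. The minimum $w$ of $u/(1+\sigma)$ and these restrictions vanishes near $\partial\Omega$. So $w$ is a supersolution, and $\varrho(w)\le C\sigma$.

4. \emph{Subsolutions.} As in \cite[Section 10]{F}, we restart the problem from a low level set. Fix a small $t>0$ and let $K'=\{u\ge t\}$. By (F2), Theorem~\ref{t.extremal} applies to $K'$. Let $w_\ep=u^+_\ep(t)$ for $K'$, and let $w$ be its uniform limit.

We claim that $|\nabla w|\le Q_{*,cont}(n)$ in the viscosity sense. Otherwise some $\psi$ with $\Delta\psi>0$ and $\nabla\psi(x_0)\in\mathcal P_*$ touches $w$ from below at a free boundary point $x_0$. Apply Lemma~\ref{l.tile}(i) to $\psi-|x-x_0|^4$ in a small ball about $x_0$, with a small fixed $\tau>0$. For small $\ep$, the resulting subsolution lies below $w_\ep$ near the boundary of the ball. Its maximum with $w_\ep$ is a subsolution outside $K'$, which is at most $t$ everywhere and at least $\tau$ at $x_0$. Multiply by $1+\ep$ and apply Lemma~\ref{l.trap}. This gives $u^+_\ep((1+2\ep)t)(x_0)\ge\tau$. By Theorem~\ref{t.extremal} the left side tends to $w(x_0)=0$, a contradiction.

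Next, $\min\{u,t\}$ is a weak subsolution for $Q_{*,cont}$. Indeed, let $\psi=f(x\cdot e)$ and $G$ be as in the definition. Since $f''<0$, the gradient of $\psi$ does not vanish at the contact point. By convexity this point lies on the face $\{x\cdot e=h_e\}\cap\overline\Omega$. The face is connected and $u=\psi=0$ on it, so it lies in $G$. Hence $f'(h_e)\ge s(e)\ge Q_{*,cont}(e)$.

By (F3), $\Omega\subset\{w>0\}$. Choose $\lambda\in(1,1+t)$ so close to $1$ that $(1+t)u(\lambda\,\cdot)>t$ on $K'$. For small $\ep$, the support of $u(\lambda\,\cdot)$ lies in $\{w_\ep>0\}$. Therefore
\[
\tilde w_\ep=\max\{w_\ep,\ (1+t)u(\lambda\,\cdot)\}
\]
is a subsolution outside $K$. By Lemma~\ref{l.apriori}, $\supp w_\ep$ lies within $C(d,Q)t$ of $K'\subset\Omega$. So $\varrho(\tilde w_\ep)\le Ct$. Letting $\sigma$ and $t$ tend to zero gives Theorem~\ref{t.main}(ii).
\end{proof}

\begin{thebibliography}{99}

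\bibitem{AFS} F. Abedin, W. M. Feldman and K. Stinson, \emph{Variational properties of Perron's extremal solutions in the Bernoulli one-phase problem}, arXiv:2609.14981.

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{C} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem{CL} L. A. Caffarelli and K. Lee, \emph{Homogenization of oscillating free boundaries: the elliptic case}, Comm. Partial Differential Equations 32 (2007), 149--162.

\bibitem{CS} L. A. Caffarelli and J. Spruck, \emph{Convexity properties of solutions to some classical variational problems}, Comm. Partial Differential Equations 7 (1982), 1337--1379.

\bibitem{DS} D. De Silva and O. Savin, \emph{Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations 45 (2020), 913--930.

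\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{F} W. M. Feldman, \emph{Limit shapes of local minimizers for the Alt--Caffarelli energy functional in inhomogeneous media}, Arch. Ration. Mech. Anal. 240 (2021), 1255--1322. Numbering follows arXiv:1810.05738.

\bibitem{F2} W. M. Feldman, \emph{Large scale regularity of almost minimizers of the one-phase problem in periodic media}, arXiv:2207.12289.

\bibitem{FK} W. M. Feldman and I. C. Kim, \emph{The pinning effect of dilute defects}, arXiv:2512.11152.

\bibitem{FP} W. M. Feldman and N. Po\v z\'ar, \emph{On convex comparison for exterior Bernoulli problems with discontinuous anisotropy}, arXiv:2403.07212.

\bibitem{FS} W. M. Feldman and C. K. Smart, \emph{A free boundary problem with facets}, Arch. Ration. Mech. Anal. 232 (2019), 389--435.

\bibitem{JLS} M. Jurdzi\'nski, R. Lazi\'c and S. Schmitz, \emph{Fixed-dimensional energy games are in pseudo-polynomial time}, arXiv:1502.06875.

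\bibitem{Kim} I. C. Kim, \emph{Homogenization of a model problem on contact angle dynamics}, Comm. Partial Differential Equations 33 (2008), 1235--1271.

\bibitem{Sp} J. Spencer, \emph{Balancing games}, J. Combin. Theory Ser. B 23 (1977), 68--74.

\end{thebibliography}
\end{document}
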